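\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{diag}

\title{Diagonal stresses and the dominant energy condition\\
for Lagrangian theories of maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper has two aims. The first is to give a short proof of Wong's
theorem on the dominant energy condition for Lagrangian theories of maps.
In any orthonormal frame, the energy density is a sum of non-negative
terms, and each diagonal stress is the same sum with some signs reversed.
The theorem then follows from the polarisation identity. The second aim is
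to show that the same expansion of the Lagrangian gives Wong's theorem on
the hyperbolicity of the Skyrme model, in the form of a single necessary
and sufficient condition.
\end{abstract}

\section{Introduction}

A standard requirement on a classical matter field is the \emph{dominant
energy condition}: its stress-energy tensor $T$ should satisfy
$T(X,Y)\geq 0$ for all future time-like vectors $X$ and $Y$
\cite{HawEll}. In a given frame, this says that the energy density
$T_{00}$ bounds the length of the energy flux $(T_{01},\dots,T_{0m})$. For
nonlinear theories the flux is the awkward quantity, and the work of
verifying the condition lies in controlling it.

Gibbons \cite{Gibbons} treated the Skyrme model and its Born--Infeld
variant by choosing a frame in which the pulled-back metric is diagonal,
so that the flux vanishes. Such a frame exists only generically, and the
remaining configurations need a limiting argument. Wong
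\cite{Wong09,Wong} proved the general theorem, which covers, in all
dimensions, every concave non-decreasing function of the invariants
$\sigma_j$ of the strain tensor that is non-negative at the origin. He
computes the stress-energy tensor of $\sigma_j$ on the $j$th exterior
power of the tangent space and estimates its flux by Cauchy's inequality.
One can also write that tensor as a sum of super-energy tensors of
$j$-forms. The work is then passed to Senovilla's theorem that such
tensors have the dominant property \cite[Theorem 4.1]{Senovilla}.

In the present paper the flux is never computed. The sum and the
difference of two future unit time-like vectors are orthogonal, so it
suffices to check $T_{00}\geq|T_{11}|$ in \emph{every} orthonormal frame.
These two components are found by varying the metric among diagonal
metrics. Along those, the density of $\sigma_j$ is a sum of monomials
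whose exponents are all $\pm\frac12$, and the inequality can be read off.
No normal form, approximation or exterior algebra is needed. Besides
elementary Minkowski geometry, we use two facts about matrices: $\sigma_j$
is a sum of principal minors, and Gram determinants are non-negative.

The argument owes two things to its predecessors. The pattern of signs in
\eqref{eq:stresses} below is the one that Gibbons found in the eigenframe
of the Skyrme field. The point added here is that it persists in every
frame, with principal minors in place of products of eigenvalues, and that
this already suffices. The use of concavity through the tangent plane of
the Lagrangian is Wong's \cite[Lemma 3]{Wong}, and the first formula in
\eqref{eq:stresses} appears in his proof in another notation.

Section \ref{sect:lag} fixes the class of theories. Section \ref{sect:dec}
contains the whole proof of the main theorem, \cite[Theorem 6]{Wong},
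together with the vanishing criterion of \cite[Proposition 5]{Wong}.
Section \ref{sect:skyrme} is a supplement, in which we recover Wong's
description of the hyperbolic regime of the Skyrme model
\cite[Theorem 14]{Wong}.

\section{Lagrangian theory of maps}\label{sect:lag}

Let $(M,g)$ be Lorentzian, of dimension $m+1\geq2$ and signature
$(-,+,\dots,+)$, and let $(N,h)$ be Riemannian of dimension $n$. For a
$C^1$ map $\phi:M\to N$, put $H=\phi^*h$. The \emph{strain tensor} is
$D^\phi=g^{-1}\circ H$. We write $\sigma_j$ for the $j$th elementary
symmetric function of its eigenvalues, with $\sigma_0=1$. Equivalently,
$\sigma_j$ is the sum of the $j\times j$ principal minors of the matrix of
$D^\phi$ in any basis.

The Lagrangians under study are
\begin{equation}\label{eq:lag}
L=F(z),\qquad
z=(z_0,\dots,z_{m+1})=\bigl(s(\phi),\sigma_1,\dots,\sigma_{m+1}\bigr),
\end{equation}
where $s:N\to[0,\infty)$ is given. The function $F$ is defined on a convex
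set containing the origin, and is continuously differentiable near the
values of $z$ under consideration. Examples are wave maps ($L=\sigma_1$),
the Skyrme model ($L=\frac12(\sigma_1+\sigma_2)+s$), membranes
($L=\sqrt{1+\sigma_1}$), and the Born--Infeld models
($L=(\sum_{j\geq0} b^{m+1-j}\sigma_j)^{1/2}-b^{(m+1)/2}$ with $b>0$).

All that follows takes place at one point $p\in M$, where we choose a
future cone. For a basis $e_0,\dots,e_m$ of $T_pM$ and a subset
$I\subset\{0,\dots,m\}$, set
\[
\phi_a=d\phi(e_a),\qquad
H_I=\det\bigl(h(\phi_a,\phi_b)\bigr)_{a,b\in I},\qquad H_\emptyset=1 .
\]
Being a Gram determinant, $H_I$ is non-negative, and it is positive
exactly when the $\phi_a$ with $a\in I$ are linearly independent. If $g$
is diagonal in this basis, the matrix of $D^\phi$ is that of $H$ with row
$a$ multiplied by $g^{aa}$. Therefore
\begin{equation}\label{eq:minors}
\sigma_j=\sum_{|I|=j}H_I\prod_{a\in I}g^{aa}.
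\end{equation}
Note that $H$ is not assumed to be diagonal.

\section{Dominant energy condition}\label{sect:dec}

We use the conventions of \cite{Wong}. The stress-energy tensor is the
symmetric tensor $T$ such that, for variations of the metric with $\phi$
held fixed,
\begin{equation}\label{eq:T}
\delta\bigl(L\sqrt{|\det g|}\bigr)=T_{ab}\,\delta g^{ab}\,\sqrt{|\det g|}.
\end{equation}
In an orthonormal basis, $e_0$ always denotes the time-like vector, and
$T_{ab}=T(e_a,e_b)$.

\begin{defn}\label{def:dec}
A symmetric bilinear form $T$ on $T_pM$ obeys the \emph{dominant energy
condition} if either $T=0$, or every time-like $X$ satisfies
\[
T(X,X)>0\qquad\text{and}\qquad [T\circ g^{-1}\circ T](X,X)\leq0 .
\]
\end{defn}

It is classical that the condition amounts to $T_{00}\geq|T_{ab}|$ for all
$a,b$ in all orthonormal bases \cite{HawEll,BerSen}. The following
elementary lemma, for which we claim no priority, says that the
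off-diagonal components can be left out.

\begin{lem}\label{lem:polar}
If $T_{00}\geq|T_{11}|$ in every orthonormal basis, then $T$ obeys the
dominant energy condition.
\end{lem}

\begin{proof}
Let $X,Y$ be future unit time-like vectors. Then $X+Y$ is time-like and
$X-Y$ is orthogonal to it. So in some orthonormal basis
$X=\alpha e_0+\beta e_1$ and $Y=\alpha e_0-\beta e_1$, with
$\alpha^2-\beta^2=1$. Hence
\[
T(X,Y)=\alpha^2T_{00}-\beta^2T_{11}\geq0 .
\]

This is the usual form of the condition, and it remains to match it with
Definition \ref{def:dec}. We may take $X$ to be future and unit. The
linear form $T(X,\cdot)$ is non-negative on the open future cone, so it is
dual to a causal or zero vector. This is the second inequality. If
$T(X,X)=0$, that form vanishes at an interior point of the cone, so it is
zero. For each future time-like $Y$, the form $T(Y,\cdot)$ then vanishes
at $X$, and is zero for the same reason. Thus $T=0$.
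\end{proof}

To compute the two components, define the following numbers at $p$:
\[
c_j=\partial_jF(z)\quad(1\leq j\leq m+1),\qquad
c_0=F(z)-\sum_{j\geq1}z_j\,\partial_jF(z).
\]
Let $\epsilon_a(I)=1$ if $a\in I$, and $\epsilon_a(I)=-1$ otherwise.

\begin{prop}\label{prop:stresses}
In every orthonormal basis,
\begin{equation}\label{eq:stresses}
T_{00}=\frac12\sum_I c_{|I|}H_I,\qquad
T_{11}=-\frac12\sum_I\epsilon_0(I)\epsilon_1(I)\,c_{|I|}H_I,
\end{equation}
where $I$ runs over all subsets of $\{0,\dots,m\}$.
\end{prop}

\begin{proof}
Since $s(\phi)$ does not involve the metric, $L$ agrees with
$\sum_{j\geq0}c_j\sigma_j$ to first order in a variation of the metric,
the $c_j$ being held constant. So we may use this sum in \eqref{eq:T}.
Keep the basis fixed and take $g^{-1}=\diag(-u_0,u_1,\dots,u_m)$ with each
$u_a$ near $1$. Then $\sqrt{|\det g|}=\prod_a u_a^{-1/2}$, and
\eqref{eq:minors} gives
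\[
\sqrt{|\det g|}\,\sum_{j\geq0}c_j\sigma_j
=-\sum_I\epsilon_0(I)\,c_{|I|}H_I\prod_{a=0}^m u_a^{\epsilon_a(I)/2}.
\]
By \eqref{eq:T}, the derivatives of this expression in $u_0$ and $u_1$ at
$u=(1,\dots,1)$ are $-T_{00}$ and $T_{11}$ respectively.
\end{proof}

We can now prove the main theorem.

\begin{thm}[Wong]\label{thm:main}
Suppose that the function $F$ in \eqref{eq:lag} is concave, has
non-negative partial derivatives, and satisfies $F(0)\geq0$. Then, for
every map $\phi$, the stress-energy tensor obeys the dominant energy
condition.
\end{thm}

\begin{proof}
For $j\geq1$ we have $c_j\geq0$ by hypothesis. A concave function lies
below its tangent planes, so
\[
0\leq F(0)\leq F(z)-\sum_{j\geq0}z_j\,\partial_jF(z)
=c_0-s\,\partial_0F(z)\leq c_0 .
\]
Thus every $c_{|I|}H_I$ is non-negative, and \eqref{eq:stresses} gives
$T_{00}\geq|T_{11}|$ in every orthonormal basis. Apply Lemma
\ref{lem:polar}.
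\end{proof}

The theorem applies to all the examples of Section \ref{sect:lag}. The
same formula also tells us when $T$ vanishes.

\begin{cor}
Under the hypotheses of Theorem \ref{thm:main}, $T=0$ at $p$ if and only
if $c_j=0$ for all $0\leq j\leq\rank d\phi|_p$. In particular, for
$L=\sigma_j$ with $1\leq j\leq m+1$, the tensor $T$ vanishes if and only
if $j>\rank d\phi|_p$.
\end{cor}

\begin{proof}
By the theorem, $T=0$ if and only if $T_{00}=0$, that is, if and only if
every $c_{|I|}H_I$ vanishes. A set $I$ with $|I|=j$ and $H_I>0$ exists
exactly when $j\leq\rank d\phi|_p$. For $L=\sigma_j$ we have $c_j=1$, and
all the other coefficients are zero.
\end{proof}

\begin{rmk}
The hypotheses on $F$ served only to make $c_0,\dots,c_{m+1}$
non-negative. Hence the dominant energy condition holds at any point where
these numbers are non-negative, whether or not $F$ is concave.
\end{rmk}

\section{Hyperbolicity of the Skyrme model}\label{sect:skyrme}

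Now let $m=n=3$ and $L=\frac12(\sigma_1+\sigma_2)+s$. Crutchfield and Bell
\cite{CruBel} found that this model can lose hyperbolicity. Wong sharpened
their result using Christodoulou's notion of regular hyperbolicity
\cite{Christ}, which we recall. For $\xi\in T_p^*M$ and
$v\in T_{\phi(p)}N$, the principal symbol is
\[
q(\xi,v)=\frac{d^2}{dt^2}\Big|_{t=0}L(d\phi+t\,\xi\otimes v).
\]
A \emph{time covector} is a $\xi$ for which $q(\xi,\cdot)$ is negative
definite. An \emph{observer} is a vector $X$ such that $q(\xi,\cdot)$ is
positive definite for every $\xi\neq0$ with $\xi(X)=0$. The model is
\emph{regularly hyperbolic} at $p$ if both exist. It has an
\emph{ultrahyperbolic breakdown} if there is a time covector but no
observer.

Take an orthonormal basis $e_a$ with dual basis $e^a$, and write
$|v\wedge w|^2=|v|^2|w|^2-h(v,w)^2$. By \eqref{eq:minors},
\[
L=\frac12\sum_a g^{aa}|\phi_a|^2
+\frac12\sum_{a<b}g^{aa}g^{bb}|\phi_a\wedge\phi_b|^2+s .
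\]
For $\xi=e^a$, the variation replaces $\phi_a$ by $\phi_a+tv$ and leaves
the other $\phi_b$ alone. Hence
\begin{align}
q(e^0,v)&=-|v|^2-|v\wedge\phi_1|^2-|v\wedge\phi_2|^2-|v\wedge\phi_3|^2,
\label{eq:q0}\\
q(e^3,v)&=|v|^2-|v\wedge\phi_0|^2+|v\wedge\phi_1|^2+|v\wedge\phi_2|^2 .
\label{eq:q3}
\end{align}
By \eqref{eq:q0}, every time-like covector is a time covector, and by
continuity $q(\xi,\cdot)\leq0$ for every causal $\xi$. So only the
existence of an observer is in question, and an observer must be
time-like, since any other vector is annihilated by a non-zero causal
covector.

We also need one observation:
\begin{equation}\label{eq:kernel}
\text{if $g+H\geq0$, then every non-zero $w\in\ker d\phi$ is space-like.}
\end{equation}
Indeed, for such $w$ the covector $(g+H)(w,\cdot)=g(w,\cdot)$ is non-zero.
As $g+H$ is semi-definite, this forces $g(w,w)=(g+H)(w,w)>0$.

\begin{thm}\label{thm:skyrme}
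The Skyrme model is regularly hyperbolic at $p$ if $(g+H)(X,X)<0$ for some
$X\in T_pM$. Otherwise it has an ultrahyperbolic breakdown at $p$.
\end{thm}

\begin{proof}
Suppose $(g+H)(X,X)<0$. Then $X$ is time-like, and its normalisation $e_0$
has $|\phi_0|<1$. Any $\xi\neq0$ with $\xi(X)=0$ is a multiple of $e^3$
for some orthonormal basis starting with $e_0$. By \eqref{eq:q3},
$q(e^3,v)\geq(1-|\phi_0|^2)|v|^2$. So $X$ is an observer.

Suppose instead that $g+H\geq0$, and let $X$ be any time-like vector.
Since $\dim M>\dim N$, \eqref{eq:kernel} provides a space-like unit vector
$e_1\in\ker d\phi$. Choose a unit vector $e_3$ orthogonal to $X$ and
$e_1$; it is space-like. The orthogonal complement of $e_1$ and $e_3$ is
spanned by two future null vectors $k,l$, and by \eqref{eq:kernel} neither
lies in $\ker d\phi$. Scale them so that $|d\phi(k)|=|d\phi(l)|$ and
$g(k,l)=-\frac12$. Then $e_0=k+l$ and $e_2=k-l$ complete an orthonormal
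basis, and $h(\phi_0,\phi_2)=0$. So there is a unit vector $v$ orthogonal
to $\phi_0$ with $\phi_2\in\mathbb{R}v$. Now \eqref{eq:q3} gives
\[
q(e^3,v)=1-|\phi_0|^2=-(g+H)(e_0,e_0)\leq0 .
\]
As $e^3(X)=0$, the vector $X$ is not an observer.
\end{proof}

\begin{cor}[Wong]
The Skyrme model is regularly hyperbolic at $p$ if $\ker d\phi$ contains a
time-like vector or is a degenerate subspace. If $D^\phi$ has a time-like
eigenvector with eigenvalue $\mu$, the model is regularly hyperbolic when
$|\mu|<1$, and has an ultrahyperbolic breakdown when $|\mu|\geq1$.
\end{cor}

\begin{proof}
In the first two cases the kernel contains a non-zero causal vector, so
$g+H\geq0$ fails by \eqref{eq:kernel}. If $e_0$ is a unit time-like
eigenvector, then $H(e_0,\cdot)=\mu\,g(e_0,\cdot)$ and
$\mu=-|\phi_0|^2$. The splitting $\mathbb{R}e_0\oplus e_0^\perp$ is
therefore orthogonal for $g+H$ as well. This form is positive on
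$e_0^\perp$ and takes the value $|\mu|-1$ on $e_0$. So $g+H\geq0$ exactly
when $|\mu|\geq1$.
\end{proof}

\begin{rmk}
The threshold $|\mu|=1$, and the choice of the test pair $(e^3,v)$, come
from Wong's computation in the eigenframe. Theorem \ref{thm:skyrme}
removes the need for that frame. It thereby includes the case of a
degenerate kernel, whose details are omitted in \cite{Wong}, and it
decides the borderline case $|\mu|=1$.
\end{rmk}

\end{document}
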